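\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{xcolor}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\csf}{\mathbf{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bc}{\mathbf{c}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\title{The chromatic symmetric function and the shape of a tree}
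\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a continuous form of Stanley's Tree Isomorphism Conjecture: a finite metric tree is determined by its total length and by the distributions of the lengths of the pieces left by random cuts. We give two applications to the chromatic symmetric function (CSF). The first is that two trees with $m$ leaves and the same CSF become isomorphic after contracting at most $5(2m)^{2m-1}$ edges in each, however many vertices they have. The second is that a tree is determined by its CSF whenever its segments are long and any two of their lengths are either equal or far apart. Here the branching pattern is arbitrary and symmetries are allowed. Hence, in every homeomorphism type, the possible counterexamples lie on finitely many explicit hyperplanes. The conjecture itself remains open.
\end{abstract}
\maketitle

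%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \emph{chromatic symmetric function} of a simple graph $G$, defined by Stanley \cite{Stanley} in 1995, is
\[
\csf_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ ranges over the proper colorings of $G$ by positive integers. Stanley asked whether non-isomorphic trees always have different chromatic symmetric functions. The affirmative answer is called the \emph{Tree Isomorphism Conjecture}.

The conjecture has been checked for trees with at most 29 vertices \cite{HJ}. It holds for spiders \cite{MMW}, for caterpillars \cite{APZ,LS}, and for trees with exactly two vertices of degree at least three \cite{WYZ}. Using the star-basis, Gonzalez, Orellana and Tomba \cite{GOT} reconstructed all trees of diameter at most five, extending \cite{ADOZ}. They also reconstructed the proper trees whose leading partition has distinct parts, and Zeng \cite{Zeng} relaxed this to allow repetitions at the leaves of the core. Recently, Orellana and Tomba \cite{OT} showed that the case of proper trees is equivalent to the whole conjecture. These reconstruction theorems either restrict how the tree branches or need distinct labels to tell its vertices apart.

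A second line of work extracts statistics of an arbitrary tree $T$ from $\csf_T$. Martin, Morin and Wagner \cite{MMW} obtained the subtree polynomial, and Crew \cite{Crew} the lengths of the twigs. Aliste-Prieto, Martin, Wagner and Zamora \cite{APMWZ} obtained the generalized degree polynomial, from which Liu and Tang \cite{LT} recovered many local counts. In particular, $\csf_T$ determines the lengths of the \emph{segments} of $T$, that is, of the maximal paths whose interior vertices have degree two. These statistics do not say how the segments are joined.

In this paper we recover how the long segments are joined, for every branching pattern. Our main result, Theorem \ref{thm:metric}, is the analogue of the conjecture for metric trees. The function $\csf_T$ records the orders of the components left by deleting edges of $T$. For a metric tree, the corresponding invariant records the lengths of the components left by deleting random points. We prove that it determines every finite metric tree up to isometry. No genericity is assumed. This is in contrast with vertex-weighted trees, for which the analogous statement already fails for paths \cite{BTvW}.

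We give two applications to ordinary trees. Suppose that $T$ has $t$ segments, of $s$ different lengths. Theorem \ref{thm:contraction} says that if $\csf_T=\csf_{T'}$, then $T$ and $T'$ become isomorphic after contracting at most $5t^{s+2}$ edges in each. Thus the conjecture is true up to an error that is bounded in terms of the number of leaves alone. Theorem \ref{thm:exact} says that $T$ is determined exactly, among all trees, if its segment lengths exceed $4t^{s+1}$ and any two of them are equal or differ by more than $4t^{s+1}$. We do not prove the full conjecture. Remark \ref{rem:limits} describes what our method misses.

The proof starts from a continuous version of the subtree enumerators of \cite{CG,MMW,APMWZ}. Its rooted form determines a rooted tree by unique factorization. This idea goes back to Gordon and McMahon \cite{GM}, and we follow Loehr and Warrington \cite{LW} in using Eisenstein's criterion. The difficulty is that the unrooted enumerator also counts the subtrees that miss the centroid. The new step is to compute their total contribution from the jump discontinuities of a second statistic, and to subtract it. To pass from trees to metric trees, we use specializations of $\csf_T$ like those in \cite{LT} and split a sparse polynomial at large gaps between its exponents, a standard device (see \cite{Lenstra}). Reconstruction of metric trees from other random statistics is studied in \cite{EL,MN}.

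Section 2 fixes notation and recalls the results that we cite. Section 3 defines the cutting function of a metric tree and treats the rooted case, and Section 4 proves the main theorem. In Section 5 we show that two trees with the same chromatic symmetric function lie close to two metric trees with the same cutting function. Section 6 contains the applications.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and definitions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Graph theory}
Let $T$ be a finite tree with at least two vertices. A \defn{node} is a vertex of degree different from two. A \defn{segment} is a path between two nodes whose interior vertices have degree two. Its \defn{length} $\ell(e)$ is its number of edges. The nodes and segments form a tree, the \defn{skeleton} of $T$, and $T$ is determined by its skeleton and its segment lengths. A tree with $m$ leaves has at most $2m-3$ segments.

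A \defn{metric tree} $H$ is obtained from a skeleton by replacing each segment $e$ with a real interval of length $c_e>0$. We also allow $H$ to be a single point. Two metric trees are isometric exactly when there is a length-preserving isomorphism between their skeletons. We write $|S|$ for the total length of $S\subseteq H$. The \defn{branches} at a point $o$ are the closures of the components of $H\setminus\{o\}$, each rooted at $o$. In a rooted metric tree the root counts as a node, whatever its degree.

Let $e$ be a segment of $H$, oriented from its tail to its head. For $0\le r\le c_e$, let $M_e(r)$ consist of the last $r$ units of $e$ and everything beyond the head, rooted at the point of $e$ at distance $r$ from the head. We abbreviate
\[
M_e^-=M_e(0),\qquad M_e^+=M_e(c_e).
\]
Thus $M_e^+$ is a branch at the tail of $e$, and the root of $M_e^-$ has either no branches or at least two. If $\bar e$ is the opposite orientation, then $|M_e^+|+|M_{\bar e}^-|=|H|$.

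\subsection{Symmetric functions}
Let $p_1,p_2,\ldots$ be the power sum symmetric functions. For $A\subseteq E(T)$, let $\lambda(A)$ be the partition formed by the orders of the components of the graph $(V(T),A)$.

\begin{theorem}[\cite{Stanley}, Theorem 2.5]
We have $\csf_T=\sum_{A\subseteq E(T)}(-1)^{|A|}p_{\lambda(A)}$.
\end{theorem}

In a tree on $n$ vertices, $\lambda(A)$ has $n-|A|$ parts. So $\csf_T$ is equivalent to
\[
U_T=\sum_{A\subseteq E(T)}p_{\lambda(A)},
\]
which is the $U$-polynomial of Noble and Welsh \cite{NW}. The $p_k$ are algebraically independent, so we may substitute arbitrary values for them.

\begin{theorem}[\cite{APMWZ} and \cite{LT}, Theorem 3.4(iv)]\label{thm:LT}
For each $k\geq1$, the function $\csf_T$ determines the number $n_k$ of paths in $T$ with $k$ vertices, all of which have degree two in $T$.
\end{theorem}

\begin{corollary}\label{cor:lengths}
The multiset of segment lengths of $T$ is determined by $\csf_T$.
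\end{corollary}
\begin{proof}
We have $n_k=\sum_e\max(0,\ell(e)-k)$, where $e$ runs over the segments. The same formula holds for $k=0$ if we put $n_0=|V(T)|-1$. Hence there are $n_{k-1}-2n_k+n_{k+1}$ segments of length $k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cutting function of a metric tree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
The \defn{cutting function} of a metric tree $H$ assigns to each continuous $\varphi:[0,\infty)\to\C$ the number
\[
\U_H(\varphi)=\sum_{k\ge0}\frac1{k!}\int_{H^k}\prod_{B}\varphi(|B|)\,dv_1\cdots dv_k ,
\]
where $B$ runs over the components of $H\setminus\{v_1,\ldots,v_k\}$.
\end{definition}

There are $k+1$ components for almost all $(v_1,\ldots,v_k)$, so the series converges absolutely. Note that $\U_H$ is determined by $|H|$ together with the distribution, for each $k$, of the multiset of lengths left by $k$ independent uniform cuts.

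We call $\varphi$ \defn{admissible} if $\varphi(r)=a_1e^{z_1r}+a_2e^{z_2r}+a_3e^{z_3r}$ for some $a_i,z_i\in\C$. We say that a quantity is \defn{known} if it is determined by the values of $\U_H$ at admissible functions.

\begin{example}\label{ex:one}
If $\varphi(r)=ae^{zr}$, then $\U_H(\varphi)=ae^{(a+z)|H|}$. Hence $|H|$ is known. Moreover, the function $\varphi_0(r)=ue^{-ur}$ satisfies $\U_M(\varphi_0)=u$ for every metric tree $M$.
\end{example}

\subsection{Two statistics on pieces}
Delete finitely many interior points of segments of $H$, possibly none. The closure $S$ of any remaining component is called a \defn{piece} of $H$. Let $b(S)$ be the number of boundary points of $S$ in $H$. The closures of the $b(S)$ components of $H\setminus S$ are the \defn{limbs} of $S$.

The pieces fall into finitely many families, according to which segments contain their boundary points and on which side of them $S$ lies. On each family we let $dS$ be Lebesgue measure in the positions of the boundary points. The piece $S=H$ has mass one. Define
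\begin{equation}\label{eq:PhiPsi}
\Phi_H=\int e^{z|S|}u^{b(S)}\,dS,
\qquad
\Psi_H=\int_{S\neq H} e^{w|S|}u^{b(S)-1}\sum_{M}\Phi_M\,dS ,
\end{equation}
where $M$ runs over the limbs of $S$. Thus $\Phi_H$ is a function of $z,u$, and $\Psi_H$ is a function of $z,u,w$.

\begin{lemma}\label{lem:known}
The functions $\Phi_H$ and $\Psi_H$ are known.
\end{lemma}
\begin{proof}
For continuous $\varphi$ and $\psi$ we have
\[
\frac{d}{d\beta}\,\U_H(\varphi+\beta\psi)\Big|_{\beta=0}=\int\psi(|S|)\prod_M\U_M(\varphi)\,dS .
\]
Indeed, the derivative selects one component $S$ to receive the weight $\psi$. The cut points that are not on the boundary of $S$ are distributed freely among its limbs. The multinomial coefficient for this distribution converts $1/k!$ into the product of the corresponding factors for the boundary and for the limbs.

By Example \ref{ex:one}, taking $\varphi=\varphi_0$ and $\psi(r)=e^{zr}$ gives $\Phi_H$. Now take $\varphi(r)=\varphi_0(r)+\alpha e^{zr}$ and $\psi(r)=e^{wr}$. Then $\U_M(\varphi)=u+\alpha\Phi_M+O(\alpha^2)$, so a further derivative at $\alpha=0$ gives $\Psi_H$. All the functions $\varphi+\beta\psi$ used here are admissible.
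\end{proof}

\subsection{Rooted metric trees}
From now on $z\neq0$, and we write
\[
y^r=e^{zr},\qquad \rho=u/z .
\]
For a rooted metric tree $M$, let $f_M$ be the part of the integral $\Phi_M$ that comes from the pieces containing the root. Put
\[
D_M=\sum_e\bigl(f_{M_e^+}-f_{M_e^-}\bigr),
\]
where the sum is over the segments of $M$, oriented away from the root.

\begin{lemma}\label{lem:formulas}
Let $M$ be a rooted metric tree.
\begin{enumerate}
\item[(a)] $f_M=\prod_Bf_B$, where $B$ runs over the branches at the root. In particular, $f_M=1$ if $M$ is a point.
\item[(b)] $f_{M_e(r)}=y^r(f_{M_e^-}+\rho)-\rho$.
\item[(c)] $\Phi_M=f_M+\rho D_M-z\rho^2|M|$.
\end{enumerate}
\end{lemma}
\begin{proof}
A piece containing the root is chosen independently in each branch, which proves (a). A piece of $M_e(r)$ containing the root either reaches the head of $e$ or is an interval of some length $r'<r$. Hence
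\[
f_{M_e(r)}=e^{zr}f_{M_e^-}+u\int_0^re^{zr'}\,dr',
\]
which is (b). For (c), a piece that misses the root has a unique boundary point nearest to the root. Therefore $\Phi_M=f_M+u\sum_e\int_0^{c_e}f_{M_e(r)}\,dr$. By (b), the term indexed by $e$ equals $\rho(f_{M_e^+}-f_{M_e^-})-z\rho^2c_e$.
\end{proof}

The functions $z^iy^r\rho^j$ of $z$ and $\rho$ are linearly independent. So in any linear combination of them we may discard the terms with $i>0$. Applied to $\Phi_M$, this gives
\begin{equation}\label{eq:hat}
\hPhi_M:=f_M+\rho D_M ,
\end{equation}
which does not depend on the choice of root. Since $D_{M_e^+}-D_{M_e^-}=f_{M_e^+}-f_{M_e^-}$, we have
\begin{equation}\label{eq:diff}
\hPhi_{M_e^+}-\hPhi_{M_e^-}=(1+\rho)\bigl(f_{M_e^+}-f_{M_e^-}\bigr).
\end{equation}

We now show that $f_M$ determines $M$, together with two variants that are needed in the next section. Set
\[
\gamma=\frac{\rho}{2+\rho}.
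\]

\begin{proposition}\label{prop:rooted}
Let $M$, $A$ and $B$ be rooted metric trees.
\begin{enumerate}
\item[(a)] The function $f_M$ determines $M$.
\item[(b)] If $c>0$ and neither $A$ nor $B$ has exactly one branch at its root, then $y^c(f_A+\rho)(f_B+\rho)$ determines $c$ and the unordered pair $\{A,B\}$.
\item[(c)] If neither $A$ nor $B$ is a point, then $(f_A+\gamma)(f_B+\gamma)$ determines $\{A,B\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first reduce to integer lengths. Suppose that two choices of data give the same function. Let $V$ be the $\Q$-span of all the lengths involved. By approximating a basis of $V$ with rationals and then scaling, we find a $\Q$-linear map $\pi:V\to\Q$ that sends these finitely many lengths injectively to positive integers. The substitution $y^r\mapsto y^{\pi(r)}$ is a ring homomorphism. By Lemma \ref{lem:formulas}(a) and (b), it gives the same equality for the trees with lengths $\pi(c_e)$. An isomorphism of skeletons that preserves these new lengths also preserves the old ones.

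So assume that all lengths are integers. By Lemma \ref{lem:formulas} and induction, if $M$ has $k$ branches at its root, then $f_M$ is a polynomial in $\Z[\rho][y]$ of degree $|M|$ in $y$, and
\[
f_M\equiv y^{|M|}\pmod\rho,\qquad f_M|_{y=0}=(-\rho)^k,\qquad f_M|_{y=1}=1 .
\]
We apply Eisenstein's criterion at the prime $\rho$ of the local ring $\Q[\rho]_{(\rho)}$. It shows that each of the following is irreducible in $\Q(\rho)[y]$:
\[
f_M\ \text{ if }k=1,\qquad f_M+\rho\ \text{ if }k\ge2,\qquad f_M+\gamma\ \text{ if }k\ge1 .
\]
In the last case the constant term is congruent to $\pm\rho/2$ modulo $\rho^2$. The three polynomials take the values $1$, $1+\rho$ and $1+\gamma$ at $y=1$. Hence each can be recovered from any nonzero scalar multiple.

For (a), unique factorization gives the multiset of polynomials $f_{M_e^+}$, where $e$ runs over the segments leaving the root. We have $f_{M_e^+}+\rho=y^{c_e}(f_{M_e^-}+\rho)$. The last factor has nonzero constant term, because the root of $M_e^-$ does not have exactly one branch. So we recover $c_e$ and $f_{M_e^-}$, and induction on the degree finishes the proof.

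In (b), the order of vanishing at $y=0$ is $c$, for the same reason. Each of $f_A+\rho$ and $f_B+\rho$ is irreducible, unless the tree is a point, in which case it is constant in $y$. So we recover $\{f_A,f_B\}$ and apply (a). In (c) both factors are irreducible, and we conclude in the same way.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction of metric trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Throughout this section $H$ is a metric tree of length $L>0$. By \eqref{eq:hat}, the known function $\hPhi_H$ differs from the rooted function $f_H$ by the term $\rho D_H$. We will remove this term when the root is the centroid.

\subsection{Jumps}
For $0\le\sigma<L$, define
\[
J(\sigma)=\sum_{|M_e^+|=\sigma}\hPhi_{M_e^+}-\sum_{|M_e^-|=\sigma}\hPhi_{M_e^-},
\qquad
N(\sigma)=\#\{e:|M_e^-|<\sigma<|M_e^+|\}.
\]
Here $e$ runs over both orientations of every segment of $H$.

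\begin{lemma}(Jump lemma)\label{lem:jump}
The function $J(\sigma)$ is known for every $\sigma$, and $N(\sigma)$ is known for all but finitely many $\sigma$.
\end{lemma}
\begin{proof}
Fix $z$ and $u$. Let $\nu$ be the image of the measure $u^{b(S)-1}\sum_M\Phi_M\,dS$ under the map $S\mapsto L-|S|$. It is a finite complex measure on $[0,L]$, and $\Psi_H=\int e^{w(L-\sigma)}\,d\nu(\sigma)$. A compactly supported measure is determined by its Laplace transform, so $\nu$ is known.

We examine the density of $\nu$ on $(-\infty,L)$, one family of pieces at a time. By Lemma \ref{lem:formulas}, $\Phi_{M_e(r)}$ is continuous in $r\in[0,c_e]$.

A piece with one boundary point has a single limb $M_e(r)$, and then $\sigma=|M_e^-|+r$. These pieces contribute the density
\begin{equation}\label{eq:density}
\sum_{e\,:\,|M_e^-|<\sigma<|M_e^+|}\Phi_{M_e(\sigma-|M_e^-|)} .
\end{equation}

Next, suppose that $S$ has $j\ge2$ boundary points, on distinct segments. Its limbs are $M_{e_1}(r_1),\ldots,M_{e_j}(r_j)$, where $(r_1,\ldots,r_j)$ ranges over a box. The weight is continuous on the closed box, and $\sigma$ equals $r_1+\cdots+r_j$ plus a constant. The density at $\sigma$ is the integral of the weight over a slice of the box, and we may use $r_1,\ldots,r_{j-1}$ as coordinates on the slice. As $\sigma\to\sigma_0$, the integrand converges outside the two hyperplanes where $r_j$ is an endpoint of its range. Since $j\geq2$, these have measure zero. By dominated convergence, the density is continuous on $\R$.

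Finally, if two boundary points lie on the same segment $e$, then $S$ is the interval between them. Its length is $r=L-\sigma$. The density is the integral of a continuous weight over the position of $S$, which ranges over an interval of length $\max(0,c_e-r)$. This is continuous for $r>0$.

Hence the jumps of the density of $\nu$ on $(-\infty,L)$ are exactly those of \eqref{eq:density}. The left limit minus the right limit at $\sigma$ is
\[
\sum_{|M_e^+|=\sigma}\Phi_{M_e^+}-\sum_{|M_e^-|=\sigma}\Phi_{M_e^-}.
\]
This is known for all $z$ and $u$, and discarding the terms divisible by $z$ gives $J(\sigma)$. When $u=0$, only \eqref{eq:density} survives, and it equals $e^{z\sigma}N(\sigma)$.
\end{proof}

\subsection{The centroid}
There is a point $o\in H$, the \defn{centroid}, at which every branch has length at most $L/2$. One finds it by starting anywhere and moving into a branch longer than $L/2$ for as long as there is one. There are three cases.
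\begin{enumerate}
\item[(I)] The point $o$ is a node, and all its branches are shorter than $L/2$.
\item[(II)] The point $o$ is interior to a segment $e$. Then $A=M_{\bar e}^-$ and $B=M_e^-$ are both shorter than $L/2$.
\item[(III)] The point $o$ is a node with a branch $B=M_e^+$ of length exactly $L/2$. Let $A=M_{\bar e}^-$ be the union of the other branches. There are at least two of them, so each is shorter than $L/2$.
\end{enumerate}
For $\sigma$ slightly less than $L/2$, the number $N(\sigma)$ equals $0$, $2$ and $1$ in these three cases, respectively. Hence the case is known. So is the finite sum
\[
J_<=\sum_{0\le\sigma<L/2}J(\sigma).
\]

\begin{proposition}\label{prop:three}
The following identities hold in cases \textup{(I)}, \textup{(II)} and \textup{(III)}, respectively. In the first, $H$ is rooted at $o$.
\begin{align*}
f_H&=\hPhi_H-\frac{\rho}{1+\rho}\,J_<,\\
y^{c_e}(f_A+\rho)(f_B+\rho)&=\hPhi_H+\rho^2-\rho J_<,\\
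(f_A+\gamma)(f_B+\gamma)&=\hPhi_H+\gamma^2-\gamma\bigl(2J_<+J(L/2)\bigr).
\end{align*}
\end{proposition}
\begin{proof}
In case (I), a segment $e'$ oriented away from $o$ has $|M_{e'}^\pm|<L/2$. One oriented toward $o$ has $|M_{e'}^\pm|>L/2$. So \eqref{eq:diff} gives $J_<=(1+\rho)D_H$, and the identity follows from \eqref{eq:hat}.

In case (II), the terms of $J_<$ come from the segments of $A$ and $B$ oriented away from $e$, and from $M_{\bar e}^-=A$ and $M_e^-=B$. By \eqref{eq:diff} and \eqref{eq:hat},
\[
J_<=(1+\rho)(D_A+D_B)-\hPhi_A-\hPhi_B=D_A+D_B-f_A-f_B .
\]
Root $H$ at the root of $A$, and put $g=f_{M_e^+}=y^{c_e}(f_B+\rho)-\rho$. Then $f_H=f_Ag$ and $D_H=D_A+D_B+g-f_B$. Therefore
\[
\hPhi_H=(f_A+\rho)g+\rho(D_A+D_B-f_B)=y^{c_e}(f_A+\rho)(f_B+\rho)-\rho^2+\rho J_< .
\]

In case (III), let $C=M_e^-$, so that $D_B=D_C+f_B-f_C$. The terms of $J_<$ come from the segments of $A$ and $C$ oriented away from $o$, and from $C$ itself. Hence
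\[
J_<=(1+\rho)(D_A+D_C)-\hPhi_C=(1+\rho)D_A+D_B-f_B .
\]
The only trees $M_{e'}^\pm$ of length exactly $L/2$ are $M_e^+=B$ and $M_{\bar e}^-=A$. So
\[
J(L/2)=f_B+\rho D_B-f_A-\rho D_A .
\]
Combining these gives $2J_<+J(L/2)=(2+\rho)(D_A+D_B)-f_A-f_B$. If we root $H$ at $o$, then
\[
\hPhi_H=f_Af_B+\rho(D_A+D_B)=f_Af_B+\gamma(f_A+f_B)+\gamma\bigl(2J_<+J(L/2)\bigr),
\]
which is the third identity.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:metric}
Let $H$ and $H'$ be metric trees with $\U_H(\varphi)=\U_{H'}(\varphi)$ for every admissible $\varphi$. Then $H$ and $H'$ are isometric.
\end{theorem}
\begin{proof}
By Example \ref{ex:one}, the two trees have the same length, which we may assume to be positive. By Lemmas \ref{lem:known} and \ref{lem:jump}, they fall into the same one of the three cases, and the right-hand sides in Proposition \ref{prop:three} are the same for both. Now apply the corresponding part of Proposition \ref{prop:rooted}. In case (I) we recover $H$, rooted at its centroid. In case (II) we recover $c_e$ and $\{A,B\}$, and $H$ is obtained by joining the two roots with a segment of length $c_e$. In case (III) we recover $\{A,B\}$, and $H$ is obtained by identifying the two roots.
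\end{proof}

\begin{example}
Let $H$ consist of three legs of lengths $a_1,a_2,a_3<L/2$, and put $f_i=(1+\rho)y^{a_i}-\rho$. Then
\[
\hPhi_H=f_1f_2f_3+\rho(1+\rho)\sum_i(y^{a_i}-1).
\]
The three leaves give $J(0)=-3$, and the $i$th leg contributes $(1+\rho)^2y^{a_i}-2\rho-\rho^2$ to $J(a_i)$. Thus $J_<=(1+\rho)^2\sum_i(y^{a_i}-1)$. Subtracting $\frac{\rho}{1+\rho}J_<$ from $\hPhi_H$ leaves $f_1f_2f_3$, whose factors give the three legs.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From trees to metric trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $T$ and $T'$ are trees with $\csf_T=\csf_{T'}$. By Corollary \ref{cor:lengths}, they have the same segment lengths. Let $\ell_1<\cdots<\ell_s$ be the distinct lengths, and let $t_i$ be the number of segments of length $\ell_i$. Put $t=t_1+\cdots+t_s$ and $\bl=(\ell_1,\ldots,\ell_s)$.

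For a vector $\mathbf a$ of $s$ positive integers, let $T[\mathbf a]$ be obtained from $T$ by changing each segment of length $\ell_i$ into one of length $a_i$. For a vector $\bc$ of $s$ nonnegative reals, let $T\langle\bc\rangle$ be the metric tree obtained in the same way, where segments of length zero are collapsed to points.

Our goal is to find $\bc$ close to $\bl$ such that $T\langle\bc\rangle$ and $T'\langle\bc\rangle$ satisfy the hypothesis of Theorem \ref{thm:metric}.

\subsection{A sparse expansion}
Let $Z_T(\mathbf x,\mathbf b)$ be the value of $U_T$ at
\[
p_k=b_1x_1^{k-1}+b_2x_2^{k-1}+b_3x_3^{k-1}.
\]
We replace $b_1,b_2,b_3$ with new variables $\theta_1,\theta_2,\theta_3$ by setting
\begin{equation}\label{eq:b}
b_i=-\frac{(x_i-\theta_1)(x_i-\theta_2)(x_i-\theta_3)}{\prod_{k\neq i}(x_i-x_k)} .
\end{equation}
Let $\Delta=(\theta_1-\theta_2)(\theta_1-\theta_3)(\theta_2-\theta_3)$. Let $\tau$ be a map from the segments of $T$ to $\{1,2,3\}$. We write $\mathbf n_j(\tau)\in\Z^s$ for the vector whose $i$th entry counts the segments of length $\ell_i$ that $\tau$ sends to $j$.

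\begin{lemma}\label{lem:sparse}
There are polynomials $C_\tau\in\Q(\mathbf x)[\theta_1,\theta_2,\theta_3]$, of degree at most $3t+1$ in each $\theta_j$, such that for every $\mathbf a$,
\[
\Delta^t\,Z_{T[\mathbf a]}=\sum_\tau C_\tau\,\prod_{j=1}^3\theta_j^{\,\mathbf n_j(\tau)\cdot\mathbf a}.
\]
\end{lemma}
\begin{proof}
Root $T[\mathbf a]$ at a node. For a vertex $v$ and $i\in\{1,2,3\}$, let $F_v(i)$ be the following sum over the edge subsets of the subtree below $v$. The component of $v$ has weight $x_i^{k-1}$ if its order is $k$, and each other component of order $k$ has weight $p_k$. Deciding whether to keep the edge to each child $v'$ of $v$ gives
\[
F_v(i)=\prod_{v'}(WF_{v'})(i),\qquad\text{where } W_{ik}=\delta_{ik}x_i+b_k .
\]
Also $Z_{T[\mathbf a]}=\sum_ib_iF_{\mathrm{root}}(i)$. A segment of length $a$ applies the matrix $W^a$. So $Z_{T[\mathbf a]}$ is a multilinear expression in the vector $\mathbf b$ and in $t$ matrices $W^a$, one for each segment. The form of this expression depends only on the skeleton.

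The characteristic polynomial of $W$ is $\prod_k(X-x_k)-\sum_ib_i\prod_{k\ne i}(X-x_k)$. By \eqref{eq:b}, it agrees with $\prod_j(X-\theta_j)$ at $X=x_1,x_2,x_3$. Both are monic cubics, so they are equal. Hence $W^a=\sum_j\theta_j^aE_j$, where
\[
\Delta E_j=\pm(\theta_k-\theta_l)(W-\theta_k)(W-\theta_l),\qquad\{j,k,l\}=\{1,2,3\}.
\]
The entries of $\mathbf b$ and $W$ have degree at most one in each $\theta_j$, so those of $\Delta E_j$ have degree at most three. Expanding by multilinearity proves the lemma.
\end{proof}

\subsection{Stretching the segments}
The \defn{near-relations} of $\bl$ are the elements of
\[
\mathcal R=\bigl\{\mathbf r\in\Z^s:\ |r_i|\le t_i\text{ for all }i,\ \ |\mathbf r\cdot\bl|\le3t+1\bigr\}.
\]

\begin{lemma}(Stretching lemma)\label{lem:stretch}
Let $\mathbf d$ be a vector of nonnegative integers with $\mathbf r\cdot\mathbf d=0$ for all $\mathbf r\in\mathcal R$. Then $Z_{T[\bl+\mathbf d]}(\mathbf x,\mathbf b)=Z_{T'[\bl+\mathbf d]}(\mathbf x,\mathbf b)$ for all $\mathbf x,\mathbf b\in\C^3$.
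\end{lemma}
\begin{proof}
Expand the identity $\Delta^t(Z_T-Z_{T'})=0$ by Lemma \ref{lem:sparse}. Group its terms, from both trees, according to the triple $(\mathbf n_j(\tau)\cdot\mathbf d)_{j=1,2,3}$.

Suppose that $\tau$ and $\tau'$ are in different groups. Then for some $j$, the vector $\mathbf r=\mathbf n_j(\tau)-\mathbf n_j(\tau')$ is not orthogonal to $\mathbf d$. So $\mathbf r\notin\mathcal R$. Since $|r_i|\le t_i$, this means that $|\mathbf r\cdot\bl|>3t+1$. By the degree bound in Lemma \ref{lem:sparse}, the two terms have no monomial in $\theta_1,\theta_2,\theta_3$ in common. Therefore each group sums to zero.

Replacing $\bl$ with $\bl+\mathbf d$ multiplies all the terms of a group by the same monomial, so each group still sums to zero. This proves the equality whenever the $x_i$ are distinct and $W$ has distinct eigenvalues. Such $(\mathbf x,\mathbf b)$ are dense in $\C^6$, and both sides are polynomials.
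\end{proof}

\begin{lemma}\label{lem:cone}
There is a vector $\bc\in\Q^s$, orthogonal to $\mathcal R$, such that $c_i\ge0$ and $0\le\ell_i-c_i\le4t^{s+1}$ for all $i$.
\end{lemma}
\begin{proof}
If $\mathcal R=\{0\}$, take $\bc=\bl$. Otherwise, let $R$ be a $q\times s$ matrix whose rows lie in $\mathcal R$ and form a basis of its span. The rational polyhedron
\[
P=\{\mathbf v\in\R^s:\mathbf v\ge0,\ R\mathbf v=R\bl\}
\]
contains $\bl$ and contains no line. So it is the sum of the convex hull of its vertices and the cone $\{\bc\ge0:R\bc=0\}$; see \cite[Chapter 8]{Schrijver}. Write $\bl=\mathbf v+\bc$ accordingly, with $\mathbf v$ and $\bc$ rational.

It remains to bound the vertices of $P$. By Cramer's rule, each nonzero coordinate of a vertex is a quotient of two integer determinants. The numerator is a $q\times q$ minor of $R$ with one column replaced by $R\bl$. The entries of $R\bl$ have absolute value at most $3t+1$. In each row of $R$ the absolute values sum to at most $t$, so each $(q-1)\times(q-1)$ minor is at most $t^{q-1}$ in absolute value. Expanding along the replaced column bounds the numerator by $q(3t+1)t^{q-1}$. Since $q\le s\le t$, this is at most $4t^{s+1}$.
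\end{proof}

\begin{proposition}\label{prop:limit}
For $\bc$ as in Lemma \ref{lem:cone}, the metric trees $T\langle\bc\rangle$ and $T'\langle\bc\rangle$ are isometric.
\end{proposition}
\begin{proof}
Let $\varphi(r)=\sum_ia_ie^{z_ir}$ be admissible. Let $k$ tend to infinity through the positive integers for which $k\bc$ is integral, and put $T_k=T[\bl+k\bc]$. Take $x_i=e^{z_i/k}$ and $b_i=a_ix_i/k$, so that $p_j=\varphi(j/k)/k$. Sorting the terms of $U_{T_k}$ by the number $r$ of deleted edges gives
\[
k\,Z_{T_k}=\sum_{r\ge0}\ k^{-r}\sum_{\substack{A\subseteq E(T_k)\\|A|=r}}\ \prod_{B}\varphi\Bigl(\frac{|V(B)|}{k}\Bigr),
\]
where $B$ runs over the components of $T_k-A$.

For fixed $r$, the $r$th term is a Riemann sum for the $r$th term of $\U_{T\langle\bc\rangle}(\varphi)$. The segments with $c_i=0$ contain a bounded number of edges, so they do not affect the limit. Since $T_k$ has $O(k)$ vertices, the $r$th term is at most $C^{r+1}/r!$ in absolute value, with $C$ independent of $k$ and $r$. Hence $kZ_{T_k}\to\U_{T\langle\bc\rangle}(\varphi)$.

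The same holds for $T'$. By Lemma \ref{lem:stretch} with $\mathbf d=k\bc$, the two sequences are equal. So the two cutting functions agree at $\varphi$, and Theorem \ref{thm:metric} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees with few leaves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Reconstruction up to a bounded number of edges}
Our first application makes no assumption on the tree.

\begin{theorem}\label{thm:contraction}
Let $T$ be a tree with $t$ segments, of $s$ different lengths, and let $T'$ be a tree with $\csf_{T'}=\csf_T$. Then $T$ and $T'$ become isomorphic after contracting at most $5t^{s+2}$ edges in each. In particular, if $T$ has $m$ leaves, then $5(2m)^{2m-1}$ contractions suffice.
\end{theorem}
\begin{proof}
Let $\bc$ be as in Lemma \ref{lem:cone}, and let $H=T\langle\bc\rangle$. Form a tree $T_0$ by replacing each segment of $H$, of length $c$ say, with a path of $\lfloor c\rfloor$ edges. If $c<1$, the two ends are identified. The tree $T_0$ depends only on the isometry class of $H$.

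In $T$, contract all the segments with $c_i=0$. Each segment of $H$ now corresponds to a path whose interior vertices have degree two. Since $c_i\le\ell_i$, this path has at least $c$ edges, and we may contract it to $\lfloor c\rfloor$ edges. The result is $T_0$. As $H$ has at most $t$ segments, the number of contracted edges is at most
\[
\sum_it_i(\ell_i-c_i)+t\le4t^{s+2}+t\le5t^{s+2}.
\]
By Proposition \ref{prop:limit}, the same construction applied to $T'$ gives a tree isomorphic to $T_0$. The last statement follows from $s\le t\le2m-3$.
\end{proof}

\begin{corollary}
Fix $0<\varepsilon<1/2$ and let $n$ be large. Suppose that an $n$-vertex tree has at most $(\frac12-\varepsilon)\log n/\log\log n$ leaves. Then it shares a contraction on at least $n-5n^{1-2\varepsilon}$ vertices with every tree that has the same chromatic symmetric function.
\end{corollary}
\begin{proof}
If $m$ is the number of leaves, then $2m\log(2m)\le(1-2\varepsilon)\log n$. Apply Theorem \ref{thm:contraction}.
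\end{proof}

\subsection{Exact reconstruction}
When the lengths are well separated, passing to a metric tree loses nothing.

\begin{theorem}\label{thm:exact}
Let $T$ be a tree with $t$ segments, of $s$ different lengths. Suppose that every segment is longer than $4t^{s+1}$, and that any two segment lengths are either equal or differ by more than $4t^{s+1}$. Then every tree $T'$ with $\csf_{T'}=\csf_T$ is isomorphic to $T$.
\end{theorem}
\begin{proof}
Let $\bc$ be as in Lemma \ref{lem:cone}. Then $c_1\ge\ell_1-4t^{s+1}>0$, and
\[
c_{i+1}\ge\ell_{i+1}-4t^{s+1}>\ell_i\ge c_i .
\]
So the $c_i$ are positive and distinct. In particular, $T\langle\bc\rangle$ and $T'\langle\bc\rangle$ have the same skeletons as $T$ and $T'$. By Proposition \ref{prop:limit}, there is an isomorphism between these skeletons that preserves the lengths $c_i$. Since $c_i$ determines $\ell_i$, it also preserves the original lengths. Hence $T\cong T'$.
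\end{proof}

The theorem allows equal lengths and any other linear relations among the lengths, so it covers trees with large automorphism groups. For fixed $s$, its threshold is polynomial in the number of leaves.

\begin{corollary}\label{cor:discretize}
Let $H$ be any metric tree with $|H|>0$. Let $T_N$ be the tree obtained by replacing each segment $e$ of $H$ with a path of $\lceil Nc_e\rceil$ edges. For all sufficiently large $N$, the tree $T_N$ is determined among all trees by its chromatic symmetric function.
\end{corollary}
\begin{proof}
Segments of equal length in $H$ have equal length in $T_N$. The lengths in $T_N$, and the differences between those that are unequal in $H$, tend to infinity. So Theorem \ref{thm:exact} applies.
\end{proof}

\begin{corollary}\label{cor:hyperplanes}
Fix a skeleton with $t$ segments. If a tree with this skeleton is not determined by its chromatic symmetric function, then its segment lengths satisfy one of the equations
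\[
\ell(e)=a\qquad\text{or}\qquad\ell(e)-\ell(e')=a,\qquad\text{with }1\le a\le4t^{t+1}.
\]
In particular, of the ways to subdivide the skeleton into a tree on $n$ vertices, all but a proportion $O(1/n)$ give a tree that is determined.
\end{corollary}
\begin{proof}
The first statement is the contrapositive of Theorem \ref{thm:exact}, since $s\le t$. For the second we may assume that $t\ge2$. There are $\binom{n-2}{t-1}$ length vectors with sum $n-1$, and each equation is satisfied by $O(n^{t-2})$ of them.
\end{proof}

\begin{remark}\label{rem:limits}
The limit in Proposition \ref{prop:limit} collapses short segments and may identify lengths that are close but unequal. For this reason we do not prove that there are only finitely many counterexamples with a given number of leaves. Theorem \ref{thm:contraction} only confines the difference between two such trees to a bounded number of edges. Our bounds also say nothing about trees in which all segments are short, such as the $k$-weighted trees to which \cite{OT} reduces the general conjecture.
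\end{remark}

\end{document}
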